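# Computing the Strongest Polynomial Invariants of Parameterized Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study invariant generation for concurrent programs in which unboundedly many threads synchronize through finite-state variables and apply affine assignments to shared and thread-local numerical variables. We give an algorithm that computes a universally quantified inductive invariant implying *every* valid universally quantified polynomial equation, whatever its degree and its number of quantifiers. The main ingredient is a cut-off theorem that replaces executions over unboundedly many numerical variables by derivations over boundedly many. We also characterize the communication topologies over which all valid equations with a given number of quantifiers can be computed.

## 1 Introduction

A common form of safety proof for a parameterized program is an *Ashcroft invariant*: an inductive assertion that quantifies universally over a fixed number of threads, called its *width*. Hoenicke, Majumdar and Podelski [12] reduce the search for such an invariant to Horn clause solving, and Cheng and Farzan [2] extend the reduction to a wide range of topologies. These reductions are complete in a relative sense. An invariant must exist, its width must be supplied, and a solver must succeed on clauses from an undecidable class. Is there a natural class of infinite-state parameterized programs for which none of these conditions is needed?

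For sequential programs, the standard class with such a guarantee is that of *affine programs*, whose assignments are affine and whose tests on numerical variables are abstracted by nondeterminism. Karr [15] computed all affine equations valid in such a program. Hrushovski, Ouaknine, Pouly and Worrell [13] computed all polynomial equations. We prove the parameterized counterpart of the latter theorem. Each thread has numerical variables of its own, so the state space has unbounded dimension.

As an example, take shared variables $u,v,h$, initially $0$, a shared phase in $\{0,1,2\}$, and local variables $x,y$ in every thread.

- In phase 0, a thread may increment $v$, increment $h$, or start phase 1.
- In phase 1, a thread may execute $(x,y,u,v):=(u,v,u+1,v+h)$, after which it is *done*. Alternatively, it may set $u,v,h$ to $0$ and start phase 2.

In phase 2, no nonzero polynomial relates the local variables of two done threads. Any three of them, however, satisfy
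$$(x_2-x_1)(y_3-y_1)=(x_3-x_1)(y_2-y_1).$$
Thus both the width and the degree have to be discovered. Analysing finitely many instances does not give the answer either: with $n$ threads, the spurious equation $u(u-1)\cdots(u-n)=0$ holds.

Known results on symmetric ideals show that finitely many valid equations imply all the others [3, 11], and that a *given* equation can be checked [8]. The difficulty is to know when all of them have been found. This requires a finite certificate that the reachable states are dense in the set defined so far.

We construct that certificate in two steps. Section 4 gives a cut-off theorem: what a fixed number of threads can observe is derivable while keeping track of boundedly many threads. Section 5 uses it to compute the strongest invariant over all widths (Theorem 3.1). In Section 6 we turn to other topologies. The valid equations of each width are computable over *star-like* families, and over no others (Theorem 3.2).

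## 2 Background

**Varieties.** A *variety*, or *closed* set, is the zero set of a family of polynomials. Closures are Zariski closures. A set is *constructible* if it is first-order definable in the field. We use the following results.

- **(B1)** Constructible subsets of $\mathbb C^n$ are effectively closed under first-order operations and under taking the closure of each member of a family. The closure of a constructible set equals its Euclidean closure. (These facts are standard; see [10] for effective bounds.)
- **(B2)** A nonempty closed subsemigroup of the group of invertible affine maps is a subgroup [5]. In characteristic zero, a closed group of translations is a linear subspace.
- **(B3)** The closure of the semigroup generated by finitely many rational matrices is computable [13].
- **(B4)** For a field $K$ and $m\in\mathbb N$, the ideals of $K[x_{ij}:i\in\mathbb N,\ j\le m]$ that are invariant under permuting the index $i$ satisfy the ascending chain condition [3, 11].
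- **(B5)** A sequence of varieties in $\mathbb C^d$, each defined in degree at most $w$, has a subsequence converging to a variety defined in degree at most $w^d$. Here convergence means that the limit contains all accumulation points and that each of its points is a limit of points of the sequence. This combines the degree bounds of [10] with the theorem on limits of varieties of bounded degree [17].

**Ultrapowers.** Let $\mathbb K$ be a nonprincipal ultrapower of $\mathbb C$ over $\mathbb N$. It is algebraically closed. An ultraproduct of finite runs is a *hyperfinite run*, whose times form an interval $[0,t]$ of possibly nonstandard length. Objects that are ultraproducts are *internal*. Affine subspaces and varieties over $\mathbb K$ are internal, and induction along a run is valid for internal properties.

The words *finite* and *bounded* always refer to ordinary natural numbers. We use *overspill*: if an internal property holds on an initial segment $J$ of times that has no last element, then it holds on $[0,s]$ for some $s\notin J$. The same is true with time reversed. Ultrapowers occur only in our proofs and not in the algorithm.

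## 3 Affine Parameterized Programs and Their Invariants

### 3.1 Programs Over Topologies

Following [2], a *topology* is a finite structure, and the *neighbourhood* $N(\vec v)$ is the substructure generated by the nodes $\vec v$. Our vocabularies are finite and consist of constants, unary functions and unary predicates. In a *family* of topologies, the size of $N(v)$ is bounded. The *communication graph* joins each node $v$ to the other nodes of $N(v)$, and we assume it is connected. The *stars* are the topologies whose vocabulary is a single constant. They model replicated threads with shared variables.

In an *affine program*, each node holds a control state from a finite set and a vector in $\mathbb Q^d$. For each isomorphism type of $(N(v),v)$, the program specifies the initial contents of $v$ and finitely many rules. A rule tests and updates the control states on $N(v)$, and applies a rational affine map to the vectors on $N(v)$.

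An *equation of width $k$* has the form
$$\forall \nu_1,\dots,\nu_k.\ \ \tau(\vec\nu)\wedge q(\vec\nu)\ \to\ f=0,$$
where $\tau$ fixes the isomorphism type of $(N(\vec\nu),\vec\nu)$, $q$ fixes the control states on $N(\vec\nu)$, and $f$ is a polynomial in the variables of $N(\vec\nu)$. It is *valid* if it holds in every reachable state over every topology of the family. For fixed $\tau$ and $q$, the valid polynomials $f$ form an ideal.

**Theorem 3.1.** *Given an affine program over the stars, one can compute a finite conjunction of equations that holds initially, is inductive, and implies every valid equation of every width.*

A family is *star-like* if there is an $m$ such that every communication graph has a set of at most $m$ nodes whose deletion leaves components of size at most $m$.

**Theorem 3.2.** *Fix a family of topologies. If it is star-like, there is an algorithm that, given an affine program and $k$, computes generators for the ideals of valid equations of width $k$. Otherwise there is no such algorithm, even for $k=1$.*

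### 3.2 Affine Nets

It is convenient to work with Petri nets whose tokens carry vectors. Fix a finite set $P$ of *places*, and let $V=K^d$, where $K$ is $\mathbb C$ or $\mathbb K$. A *token* has a place and a value in $V$. A *state* is a finite list of tokens, and its *shape* is its list of places. The states of shape $a$ form a vector space $V^a$. A *substate* is obtained by dropping and reordering tokens.

An *affine net* has a rational initial state $x_0$ and finitely many transitions, each a rational affine map $V^a\to V^b$. A *step* passes to a substate, or *fires* a transition by replacing a substate of shape $a$ with its image.

An *equation* is now a polynomial on some $V^a$, and its width is $|a|$. A possibly infinite multiset of tokens *satisfies* it if it vanishes on all substates of shape $a$.

**Lemma 3.3.** *Every set of equations is equivalent to a finite subset.*

*Proof.* Encode a token as a row consisting of the indicator vector of its place and its value. Pad a state with zero rows. Multiply an equation on $V^a$ by the variables indicating that row $i$ has place $a_i$, for $i\le|a|$. A state satisfies the equation exactly when all row permutations of this product vanish. Apply (B4). ∎

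For a multiset $X$, let $\mathcal Z(X)$ be the closure, shape by shape, of the states reachable from finite substates of $X$. By continuity, it is closed under steps. Being closed under substates, it is defined by equations, and hence by finitely many.

Write $X\leadsto Y$ if every finite substate of $Y$ lies in $\mathcal Z(X)$. Continuity shows that $\leadsto$ is transitive and that $X\leadsto Y$ implies $X+Z\leadsto Y+Z$, where $+$ is multiset union.

**Theorem 3.4.** *Given an affine net, one can compute finitely many equations defining $\mathcal Z(x_0)$.*

This implies Theorem 3.1. Use one token for the shared node and one for each thread, take control states as places, and add a transition that creates a thread in its initial state. The firings of this net reach exactly the reachable states of the instances of the program. The equations defining $\mathcal Z(x_0)$ form the required invariant.

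### 3.3 Two Facts About Long Runs

Let $(X_s)_{s\in I}$ be multisets of tokens, where $I$ is linearly ordered and has no last element. Call a multiset *recurrent* if it satisfies every equation that holds in all sufficiently late $X_s$. A recurrent state thus lies, for every $s$, in the closure of the substates of the $X_{s'}$ with $s'\ge s$.

**Lemma 3.5.** *There are $s_0\in I$ and $n\in\mathbb N$ such that, for all $s\ge s_0$, the multiset $X_s$ is recurrent, and so is $X_s+\theta$ for all but $n$ tokens $\theta$ of $X_s$.*

*Proof.* By Lemma 3.3, the equations in question are equivalent to finitely many of them. These hold from some $s_0$ on, and have width at most $k$ and degree at most $\delta$ for some $k,\delta$.

Let $\mathsf m(\theta)$ be the vector of monomials of degree at most $\delta$ in the value of $\theta$. In each place, successively remove $k$ sets of tokens of $X_s$, each of which gives under $\mathsf m$ a basis for the span of the tokens not removed before it. We call these sets *layers of degree $\delta$*. Their total size is bounded.

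Let $\theta$ lie in no layer. A substate of $X_s+\theta$ of size at most $k$ that uses the new copy avoids some layer in the place of $\theta$. Each equation is linear in $\mathsf m(\theta)$, and it vanishes when the copy is replaced by any token of that layer. So it vanishes on the substate. ∎

Now consider a hyperfinite run. A tuple $B=(B_p)_{p\in P}$ of subsets of $V$ *contains* a token in place $p$ if the value of the token lies in $B_p$. It *absorbs* a set of times if the number of living tokens outside $B$ is bounded over that set.

Absorbing tuples are closed under finite intersections. Hence there is a least tuple $A(s)$ of possibly empty affine subspaces that absorbs $[0,s]$. Likewise there is a least such tuple $\Phi(s)$ of varieties. Both increase with $s$.

**Lemma 3.6.** *Let $\Psi$ be $A$ or $\Phi$, and let $J=\{s\le t:\Psi(s)\ne\Psi(t)\}$. Then $J$ is an initial segment with no last element. If $J\ne\emptyset$, every tuple of the same kind that absorbs $J$ contains $\Psi(t)$.*

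*Proof.* A step creates boundedly many tokens, so $\Psi(s+1)=\Psi(s)$. By overspill, a tuple absorbing $J$ absorbs $[0,s]$ for some $s\le t$ outside $J$. ∎

## 4 A Cut-Off Theorem for Affine Nets

A *supplied state* is a pair $(x;y)$ of states. It stands for the multiset $x+y^\omega$, which has infinitely many copies of each token of the *supply* $y$. Its size is $|x|+|y|$. A *basic map* performs a step on $x$ or copies a token of $y$ into $x$.

Let $\mathcal M_w$ be the closure, for each source and target shape, of the composites of basic maps that pass only through supplied states of size at most $w$. It is closed under composition. It is computable by (B3), applied to block matrices with one block for each shape and a homogenizing coordinate.

For a supplied state $v$ of size at most $w$, let $\mathrm{Der}_w(v)$ be the least family of closed sets of supplied states of size at most $w$ that contains $v$ and obeys two rules.

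- **Run.** If $(x;y)\in\mathrm{Der}_w(v)$ and $M\in\mathcal M_w$, then $M(x;y)\in\mathrm{Der}_w(v)$.
- **Loop.** If $(x;y)\in\mathrm{Der}_w(v)$ and $M(x;y)=(x+\kappa;\,y)$ for some $M\in\mathcal M_w$, then $(x;\,y+\kappa)\in\mathrm{Der}_w(v)$.

The second rule is the acceleration of Karp and Miller [14], applied to limits of runs. It lengthens the supply, so $w+1$ alternations of the rules with closure suffice. By (B1), the relation $v'\in\mathrm{Der}_w(v)$ is constructible and computable.

**Proposition 4.1.** *If $(x';y')\in\mathrm{Der}_w(x;y)$, then $x+y^\omega\leadsto x'+y'^{\,\omega}$.*

*Proof.* For any state $z$, the condition $x+y^\omega\leadsto z+x'+y'^{\,\omega}$ is closed in $(x';y')$. Basic maps preserve it, and therefore so does $\mathcal M_w$. This covers Run. For Loop, apply $M$ repeatedly and collect the copies of $\kappa$ in $z$. ∎

Our main technical result is the converse, with a uniform bound.

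**Theorem 4.2 (Cut-off).** *For every affine net and all shapes $a,b$, there is a $w$ with the following property. Let $x\in V^a$, let $Y$ be any state, and let $x'\in V^b$ be reachable from $x+Y$. Then $(x';y')\in\mathrm{Der}_w(x;y)$ for some list $y$ of tokens of $Y$ and some $y'$.*

Appendix A contains the proof. The idea is as follows. Each token of a run has a value, and it also has an *adjoint*, the linear map through which it influences the result $x'$. Suppose its value lies in the affine span of values that occur in abundance, and its adjoint lies in the span of adjoints that occur in abundance. Replacing the token by a supply token then shifts the result in a direction in which the closure of the results contains a whole line. The shift can be undone, so the token need not be remembered.

The proof shows that only boundedly many living tokens fail one of these two conditions. Its main task is to make both the supply and the correcting shifts derivable. We obtain both from Lemma 3.5, applied once to values and once to adjoints.

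## 5 From Bounded Derivations to the Strongest Invariant

A finite supply cannot describe infinitely many different values, such as the points on a line in our example. We therefore consider *$\omega$-states* $(x;\Phi)$, where $\Phi$ is a tuple of varieties. Such a pair stands for $x+\Phi^\omega$, which has infinitely many copies of each token in $\Phi$. It has *level* $w$ if $|x|\le w$ and $\Phi$ is defined in degree at most $w$. We parameterize $\Phi$ by the coefficients of its defining polynomials.

Let $\mathrm{Post}_w(x;\Phi)$ be the closure of the set of $x'$ such that $(x';y')\in\mathrm{Der}_w(x;y)$ for some list $y$ of tokens in $\Phi$ and some $y'$. By Proposition 4.1, it is contained in $\mathcal Z(x+\Phi^\omega)$. By Theorem 4.2, for given shapes of $x$ and $x'$ and all large $w$,
$$x'\in\mathrm{Post}_w(x;\Phi)\iff x+\Phi^\omega\leadsto x'. \tag{1}$$
The implication from right to left also holds over $\mathbb K$, because Theorem 4.2 transfers and $\mathrm{Post}_w$ is closed.

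Let $\mathcal I_w$ be the set of $\omega$-states obtained from $(x_0;\emptyset)$ by at most $w$ of the following moves, staying at level $w$.

- **Advance** from $(x;\Phi)$ to $(x';\Phi)$, if $x'\in\mathrm{Post}_w(x;\Phi)$.
- **Accelerate** from $(x;\Phi)$ to $(x;\Phi')$, if $x+\theta\in\mathrm{Post}_w(x;\Phi)$ for every token $\theta$ in $\Phi'$.

The family $\mathcal I_w$ is constructible and computable. Since $\Phi^\omega=\Phi^\omega+\Phi^\omega$, both moves respect $\leadsto$. So every substate of a member of $\mathcal I_w$ lies in $\mathcal Z(x_0)$.

**Proposition 5.1.** *For some $w$, every reachable state is a substate of a member of $\mathcal I_w$.*

*Proof.* Otherwise, take the ultraproduct of runs that are counterexamples for $w=1,2,\dots$. Let $X_s$ be its state at time $s$, and let $x_s$ be the finite part of $X_s$ outside $\Phi(s)$. It suffices to show that for each time $t$, some $(x_t;\Phi)$ with $\Phi\supseteq\Phi(t)$ lies in $\mathcal I_w$, interpreted over $\mathbb K$, for a finite $w$.

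First, $X_s\leadsto X_{s'}$ whenever $s\le s'$. Indeed, satisfying the finitely many equations of $\mathcal Z(X_s)$ is an internal property, and each step preserves it.

We use Noetherian induction on $\Phi(t)$. Let $J$ be as in Lemma 3.6. If $J=\emptyset$, then $\Phi(t)=\Phi(0)$ is empty, and one Advance suffices by (1).

Otherwise, apply Lemma 3.5 to $(X_s)_{s\in J}$, obtaining $s_0$ and $n$. For $s\ge s_0$ in $J$ and all but $n$ tokens $\theta$ of $X_s$, recurrence gives
$$X_{s_0}\leadsto X_s+\theta\leadsto X_{s_0}+\theta .$$
The tokens $\theta$ with $X_{s_0}\leadsto X_{s_0}+\theta$ form a tuple $\Theta$ of varieties.

By induction we have obtained some $(x_{s_0};\Phi)$ with $\Phi\supseteq\Phi(s_0)$. Every finite substate of $X_{s_0}$ is a substate of $x_{s_0}+\Phi^\omega$. By (1), we can therefore Accelerate to $(x_{s_0};\Phi\cup\Theta)$ and then Advance to $(x_t;\Phi\cup\Theta)$. The tuple $\Phi\cup\Theta$ absorbs $J$, so it contains $\Phi(t)$. ∎

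Let $\mathcal Y_w$ be the closure of the set of substates of members of $\mathcal I_w$. Put $\delta=w^d$ and $k(w)=(w+1)\,|P|\binom{d+\delta}{d}$.

**Lemma 5.2.** *A state lies in $\mathcal Y_w$ if all its substates of size at most $k(w)$ do.*

*Proof.* In each place take $w+1$ layers of degree $\delta$, as in Lemma 3.5. Their union $X'$ has size at most $k(w)$. By (B1), $X'$ is a Euclidean limit of substates of members $(x_n;\Phi_n)$ of $\mathcal I_w$.

Pass to a subsequence in which the same positions of $X'$ are matched with tokens of $x_n$, and in which $\Phi_n$ converges to some $\Phi$ as in (B5). There are at most $w$ such positions, so in each place one layer avoids them and lies in $\Phi$. As $\Phi$ is defined in degree $\delta$, it contains every token outside $X'$. These tokens are then limits of tokens in $\Phi_n$, so the whole state is a limit of substates of the $(x_n;\Phi_n)$. ∎

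**Algorithm 1.** For $w=|x_0|+1,\ |x_0|+2,\dots$:

1. Compute $\mathcal I_w$.
2. Compute a set $\Sigma$ of equations defining $\mathcal Y_w$ on all shapes of length at most $k(w)$.
3. If every firing preserves $\Sigma$, return $\Sigma$.

*Proof of Theorem 3.4.* A failure of the test in line 3 involves only the tokens consumed by the firing and at most $k(w)$ others. This is the locality argument of [2, 12], and it makes the test decidable.

By Lemma 5.2, $\Sigma$ defines $\mathcal Y_w$ on all shapes. We have $x_0\in\mathcal Y_w\subseteq\mathcal Z(x_0)$. Hence the test succeeds exactly when $\mathcal Y_w=\mathcal Z(x_0)$, which eventually happens by Proposition 5.1. ∎

## 6 The Dichotomy for Topologies

We now prove Theorem 3.2.

**Star-like families.** Close the deleted set of nodes under the functions and constants. This gives a substructure of bounded size, the *hub*. Call the remaining components *petals*. A rule touches only the hub and at most one petal. Up to isomorphism there are finitely many hubs, and finitely many petals over each. A topology is thus described by its hub and a vector of petal multiplicities.

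For each hub, Dickson's lemma shows that the downward closure of these vectors is a finite union of products of sets $\{0,\dots,n\}$ and $\mathbb N$. We build this finite description into the algorithm. Passing to the downward closure preserves validity, since a run over a substructure is also a run over the whole topology.

Fix one product. Enlarge the hub by the maximum number of petals of each bounded kind and by $k$ petals of each unbounded kind. Up to symmetry, every $k$-tuple of nodes now lies in the hub. Form a net with one token for the hub, one token for each further petal, and transitions that create petals. Theorem 3.4 gives the closure of the reachable hub states. Projections and finite unions give the required ideals.

**Other families.** A program can grow disjoint rooted trees in the communication graph. An unused node may become a root, or may become a child of an adjacent tree node. Each tree edge is recorded in the control state of an endpoint whose neighbourhood contains the other endpoint. That endpoint executes all rules involving the edge. In this way, any finite-state protocol of parent–child synchronizations and recruitments can be implemented, and different trees never interact.

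Suppose first that the graphs contain arbitrarily long paths. Let each node recruit at most one child, and use the resulting chain as the tape of a Turing machine. The machine halts if and only if a designated control state is reachable. This can be read off the ideals of width 1.

Suppose instead that path lengths are bounded. For every $n$, some graph has $n$ nodes of degree at least $n$. Otherwise, deleting the nodes of high degree would show that the family is star-like. Spanning trees have bounded depth, so the pigeonhole principle gives a fixed $\ell\ge1$ with the following property. For every $n$, some graph contains a tree consisting of a centre and $n$ legs of length $\ell$, each ending in a node with $n$ leaves. The leaves can be chosen greedily.

We simulate a counter machine with increments, blocking decrements and resets. The root keeps one active leg for each counter, and the live leaves of that leg represent the value of the counter. It sends commands down the leg and waits for acknowledgements. An increment recruits a leaf, a decrement retires a live leaf, and a reset abandons the leg and grows a new one. The root also mirrors the counters in its numerical variables.

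Between instructions, the reachable contents of roots over the whole family are exactly the reachable configurations of the machine. The ideals of width 1 tell us whether this set is finite, which is undecidable [7]. ∎

## 7 Related Work

**Local proofs of parameterized programs.** The reductions of [12] and [2] apply to arbitrary data domains and to a given width. Our data domain is more restricted, but the algorithm needs neither a width nor a Horn solver. Their cut-off concerns checking an invariant, and we use it for that purpose. Theorem 4.2 bounds the evidence that no stronger invariant exists.

**Polynomial invariants.** We use the algorithm of [13] as a subroutine. Even for sequential programs, strongest invariants become uncomputable if polynomial assignments [13] or equality tests [16] are allowed. Ait El Manssour, Naraghi, Shirmohammadi and Worrell [1] extend [13] to one-counter control and name parameterized systems as a next step. In these works the number of numerical variables is fixed. We borrow from them the pumping of stable matrices inside a Zariski closure, and the use of reset machines for lower bounds.

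**Symmetric ideals.** Ghosh and Lopez [8] make the equivariant basis theorem effective in a general setting. With the backward algorithm for Noetherian spaces [9], this checks a given equation, but it does not compute the closure of the reachable states. Our $\omega$-states resemble the descriptions of components of symmetric varieties in [6].

**Topologies.** Long paths are a familiar source of undecidability in parameterized verification; see [4]. For computing all valid equations, Theorem 3.2 places the boundary lower, between stars and trees of depth two.

## 8 Conclusion and Future Work

For replicated affine threads, the strongest polynomial Ashcroft invariant can be computed. In particular, every valid equation has an Ashcroft proof, and one computed invariant proves them all.

The termination proof gives no complexity bound, and the algorithm is not intended for direct implementation. For star-like families in general, we compute the valid equations one width at a time. Invariants with inequalities or quantifier alternation remain outside the method. Explicit bounds in Theorem 4.2, for example for threads that share no control state, would be a useful next step.

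## A Proof of the Cut-Off Theorem

### A.1 Finding Loops

A square matrix is *stable* if it has the same rank as its square. The *eventual image* of an affine self-map is the image of its high powers. Its *eventual kernel* is the kernel of their linear parts. The map is bijective on the former and induces a bijection modulo the latter.

The first lemma is a standard argument; compare [1, 13].

**Lemma A.1.** *Given $n\times n$ matrices $M_1,M_2,\dots$, put $M_{ij}=M_j\cdots M_{i+1}$ for $i<j$. If the sequence is infinite, there is an infinite set of indices on which all $M_{ij}$ are stable and have the same rank. If it is finite and long enough in terms of $n$, there is such a set of size three.*

*Proof.* By Ramsey's theorem, take a large set on which the rank is constant and either all or none of the $M_{ij}$ are stable. On this set, the kernel $K_i$ of $M_{ij}$ depends only on $i$, and the image $I_j$ only on $j$. For indices other than the first and last, $K_i\cap I_i=0$.

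Represent these subspaces by wedge products of bases. If no $M_{ij}$ is stable, the matrix $(K_i\wedge I_j)$ over these indices is triangular with nonzero diagonal. Its rank is at most $2^n$, which bounds the size of the set. ∎

A *chain* is a family of finite states $(x_s)_{s\in I}$, where $I$ has no last element, together with affine maps $f_{ss'}$ for $s\le s'$ such that $f_{ss'}(x_s)=x_{s'}$. The finite set of places and the dimension may differ from those of the net.

A *hop* from $s$ to $s''$ applies some $f_{ss'}$, keeps a substate with the shape of $x_{s''}$, and drops the other tokens. A *walk* is a finite sequence of consecutive hops. Its result and its dropped tokens are affine functions of its start state. We write $\operatorname{aff}\kappa$ for the tuple of affine spans of a list $\kappa$ of tokens.

**Lemma A.2.** *For every chain there are a final segment $I_0$ and a finite list $\kappa$ of tokens of the $x_s$, $s\in I_0$, with the following properties.*

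1. *The number of tokens of $x_s$ outside $\operatorname{aff}\kappa$ is bounded on $I_0$.*
2. *Let $s\in I_0$, and let $\mathcal O$ be an open set containing $(x_s,\kappa)$. There are walks $\omega,\lambda$ from $s$ to $s$ such that $v=\omega(x_s)$ lies in the eventual image of $\lambda$, and $\lambda$ started at $v$ drops a list $\kappa'$ with*
$$(v,\kappa')\in\mathcal O\quad\text{and}\quad(\lambda(v),\kappa')\in\mathcal O .$$
*The first hop of $\omega$ can be taken to use an arbitrarily late $s'$.*

*Proof.* Take $I_0$ from Lemma 3.5. Consider the tokens $\theta$ of states $x_s$, $s\in I_0$, for which $x_s+\theta$ is recurrent. Let $\kappa$ be a finite list of them with the same affine spans. This gives (1).

For $s,s''\in I_0$, the state $x_{s''}$ lies in the closure of the results of hops from $x_s$, even if the hops must use late $s'$. The same holds for a recurrent $x_{s''}+\theta$, with $\theta$ among the dropped tokens. Visit the states that contain the tokens of $\kappa$, and then return to $s$. By continuity, $(x_s,\kappa)$ lies in the closure of the pairs $(\mu(x_s),e(x_s))$, where $\mu$ is a walk from $s$ to $s$ and $e$ lists some of its dropped tokens.

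Fix a large $n$, and let $\mathcal U_n$ be the whole space. For $i=n,\dots,1$, choose such a pair $(\mu_i,e_i)$ with $\mu_i(x_s)\in\mathcal U_i$ and $(x_s,e_i(x_s))\in\mathcal O$. Put
$$\mathcal U_{i-1}=\{z:\ \mu_i(z)\in\mathcal U_i,\ (z,e_i(z))\in\mathcal O\},$$
which is an open set containing $x_s$. The states $v_0=x_s$ and $v_i=\mu_i(v_{i-1})$ then satisfy $(v_i,e_{i+1}(v_i))\in\mathcal O$ for $i<n$.

Apply Lemma A.1 to the homogenized matrices of the $\mu_i$, obtaining $i<j<l$. Put $\omega=M_{0j}$, $\lambda=M_{ij}M_{jl}$ and $\kappa'=e_{j+1}(v_j)$. Since $M_{jl}\,\lambda\, M_{ij}=M_{il}^2$, the map $\lambda$ sends the image of $M_{ij}$ onto itself. Hence $v=v_j$ lies in the eventual image of $\lambda$.

By (B2), $v$ lies in the closure of $\{\lambda^k(v):k\ge1\}$. Replacing $\lambda$ by a suitable power therefore ensures $(\lambda(v),\kappa')\in\mathcal O$. ∎

In both applications, each $x_s$ has exactly one token, its *head*, in a separate set of places. Hops then preserve the head, and the list $\kappa$ constructed above contains no head.

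### A.2 Derivable States

Suppose Theorem 4.2 fails for $a$ and $b$. The ultraproduct of counterexamples for $w=1,2,\dots$ is a hyperfinite run from some $x+Y$ with $x$ finite. We may assume it consists of firings only. We regard its tokens as individuals, listed in a fixed internal order. We call their values *real* and denote them by $\operatorname{val}$.

Interpret $\mathcal M_w$ and $\mathrm{Der}_w$ over $\mathbb K$. They remain closed and obey the same rules. A supplied state is *derivable* if it lies in $\mathrm{Der}_w(x;y)$ for some finite $w$ and some finite list $y$ of tokens of $Y$. The next proposition contradicts the choice of counterexamples, and so proves Theorem 4.2.

**Proposition A.3.** *For every time $t$ and every finite set $F$ of tokens alive at $t$, some $(\operatorname{val}F;\,y)$ with $\operatorname{aff}y\supseteq A(t)$ is derivable.*

For a tuple $B$ of affine subspaces, put $\dim B=\sum_p(1+\dim B_p)$, where $\dim\emptyset=-1$. We argue by induction on $\dim A(t)$. Fix $t$ and $F$, and call the conclusion for them *the goal*. Write $A=A(t)$ and $J=\{s\le t:A(s)\ne A\}$.

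A map is *small* if it lies in $\mathcal M_w$ for some finite $w$. Small maps compose, and they stay small when finitely many extra tokens are carried along.

A *schedule* is an internal sequence of steps through states of bounded size, during which tokens called *inputs* may be inserted. Its dropped tokens are its *outputs*. Its result and outputs depend affinely on the start state and the input values. All choices of input values below are internal. When every input is copied from the supply, a schedule is a small map. The *default* input in a place is the first supply token in that place.

**Lemma A.4.** *Let $(z;y)$ be derivable, and let $M$ be a small map with $M(z';y)=(L(z')+e(z');\,y)$ for all $z'$, where $L$ is a self-map. If $z$ lies in the eventual image of $L$, then $(z;\,y+e(z))$ is derivable.*

*Proof.* Let $\hat L$ be $M$ followed by dropping the extra tokens. By (B2), the closure of the high powers of $\hat L$ contains a map that inverts $\hat L$ on its eventual image. This map is small. Applying it after $M$ takes $(z;y)$ to $(z+e(z);y)$, so Loop applies. ∎

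**Lemma A.5.** *Let $\Lambda$ be a nonempty set of schedules from a shape $a$ to itself, with a common size bound and a common eventual kernel $H$. Let $y$ have a token in every place in which an input occurs. Let $G$ be the closure, among invertible affine maps of $V^a/H$, of the semigroup generated by these schedules with inputs from $y$.*

1. *$G$ is a group, and its translations form a linear subspace $\Delta$ invariant under the linear parts of $G$. Changing the inputs of a schedule within $\operatorname{aff}y$ changes its result modulo $H$ by an element of $\Delta$. In particular, $G$ contains every schedule of $\Lambda$ with inputs in $\operatorname{aff}y$.*
2. *If $(z;y)$ is derivable and $g\in G$, then $(z';y)$ is derivable for some $z'\equiv g(z)\pmod H$.*

*Proof.* For (1), use (B2). Two choices of inputs from $y$ give maps with the same linear part, so their difference lies in $\Delta$. A change within $\operatorname{aff}y$ produces an internal linear combination of such differences.

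For (2), let $\varphi$ be a high power of one generator, so that $\varphi$ factors through $V^a/H$. Choose $w$ large enough for the derivation of $(z;y)$ and for all the schedules. The set of $g$ for which $(\varphi(g(z));y)$ lies in that $\mathrm{Der}_w$ is closed and contains the semigroup. So it contains $G$. Since $\varphi$ induces an element of $G$, the claim follows. ∎

### A.3 Rounds

Call a token *exceptional* if its real value lies outside $A$. A *core* on a convex set of times is an internal set of tokens that includes the exceptional tokens alive at those times and has a bounded number of living members over those times.

A core turns each segment $[s,s']$ of these times into a schedule. The schedule keeps the core tokens, takes the other consumed tokens as inputs, and drops the other produced tokens as outputs. Let $L_{ss'}$ be its linear part. A *play* is a finite concatenation of segments, not necessarily adjacent in the run, whose core shapes match at the junctions.

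Fix a segment $\sigma=[s_0,s_1]$ with the same core shape at both ends and with a stable linear part $L_\sigma$ of rank $r$. Let $C$ be the space of core states of that shape, and let $H=\ker L_\sigma$. A *round* is a play from $C$ to $C$ that begins with $\sigma$ and induces a bijection on $C/H$. The segment $\sigma$ is a round, and rounds are closed under concatenation. All rounds have kernel and eventual kernel $H$, so Lemma A.5 applies to the set of rounds.

A tuple $B$ of affine subspaces is *full* if $B_p\ne\emptyset$ whenever $A_p\ne\emptyset$. It is *saturated for* $c\in C$ if it is full and, in every round from $c$ with inputs in $B$, all outputs after the initial $\sigma$ lie in $B$. For a full $B$, let $\langle c,B\rangle$ be the least tuple that contains $B$ and is saturated for $c$. The *direction* of $B$ is the tuple of linear subspaces parallel to the $B_p$.

**Lemma A.6.**

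1. *Let $B$ be saturated for some $c$ and have direction $U$. In any round, changing inputs by vectors in $U$ changes all outputs by vectors in $U$.*
2. *Whether $B$ is saturated for $c$ depends only on $c$ modulo $H$. If a round with inputs in $B$ leads from $c$ to $c'$, then $B$ is saturated for both or for neither. If $B=\operatorname{aff}y$, the same holds whenever $c'\equiv g(c)$ for some $g\in G$.*
3. *For a fixed shape of $y$ with $\operatorname{aff}y$ full, the condition $\dim\langle c,\operatorname{aff}y\rangle\ge n$ is open in $(c,y)$.*
4. *If $(c;y)$ is derivable and $\operatorname{aff}y$ is full, then some $(c';y')$ with $c'\equiv c\pmod H$ and $\operatorname{aff}y'=\langle c,\operatorname{aff}y\rangle$ is derivable.*

*Proof.* (1) Run the round twice, and vary the inputs of the second copy.

(2) The initial $\sigma$ kills $H$, so the states for which $B$ is saturated form an affine subspace of $C/H$. By concatenation, a round with inputs in $B$ maps this subspace into itself. Being a bijection, it maps it onto itself. The stabilizer of the subspace is closed, so it contains $G$.

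(3) An output for inputs in $\operatorname{aff}y$ is an affine combination of outputs for inputs from $y$. Iterating, $\langle c,\operatorname{aff}y\rangle$ is spanned by the values at $(c,y)$ of a fixed set of affine functions. The condition says that one of the corresponding minors is nonzero.

(4) If $\operatorname{aff}y$ is not saturated for $c$, some round $\pi$ from $c$ with inputs from $y$ has an output outside $\operatorname{aff}y$ after the initial $\sigma$. By Lemma A.5, derive a state congruent to $\pi^{-1}(c)$, and then apply $\pi$. The result $c'$ is congruent to $c$ and lies in the image of $\pi$, which is its eventual image. From $c'$ the round produces the same output. Lemma A.4 adds that output to the supply. This increases $\dim\operatorname{aff}y$ within $\langle c,\operatorname{aff}y\rangle$, and we repeat. ∎

### A.4 Choosing the Core

A *target* $(s,T,\alpha,R)$ consists of:

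- a time $s\le t$;
- a finite set $T$ of tokens alive at $s$, including all exceptional ones;
- a linear map $\alpha:V^T\to V^F$;
- linear subspaces $R_p\subseteq\operatorname{Hom}(V,V^F)$ for $p\in P$.

Write $RU$ for the span of the vectors $\beta(u)$ with $\beta\in R_p$ and $u\in U_p$. We use the same notation for a list of maps in place of $R$.

The target is *sufficient* if the goal follows from the derivability of any $(c;y)$ such that
$$\operatorname{aff}y\supseteq A\quad\text{and}\quad\alpha(c-\operatorname{val}T)\in RU,$$
where $U$ is the direction of $\operatorname{aff}y$. For example, take $s=t$, let $T$ consist of $F$ and the exceptional tokens, let $\alpha$ be the projection, and let $R=0$. This target is sufficient.

Among the sufficient targets whose time lies outside $J$, choose $(t',T,\alpha,R)$ with $\sum_p\dim R_p$ maximal. Define an internal set $E$ of tokens, and *adjoints* $\beta_\theta:V\to V^F$, backwards from $t'$.

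- At time $t'$, the living members of $E$ are those of $T$. Their adjoints are the components of $\alpha$.
- If a firing consumes $\theta$, put $\beta_\theta=\sum_{\theta'}\beta_{\theta'}\circ\partial\theta'/\partial\theta$. The sum ranges over the members $\theta'$ of $E$ produced by that firing, and $\partial\theta'/\partial\theta$ is the corresponding block of its linear part. Put $\theta$ in $E$ if it is exceptional or if $\beta_\theta$ lies outside $R$.

Let $E_s$ be the set of members alive at $s$, and let $\alpha_s$ be the map whose components are their adjoints. Replacing a token outside $E$ by a default changes the final value of $\alpha$ by an element of $RU$. Hence:
$$\text{if $|E_{s'}|$ is bounded for $s'\in[s,t']$, then $(s,E_s,\alpha_s,R)$ is sufficient.}\tag{2}$$

**Lemma A.7.** *The set $E$ is a core on $[s,t']$ for some $s\in J\cup\{0\}$.*

*Proof.* Suppose not, and let $I$ be the set of $s$ such that $E$ is a core on $[s,t']$. Then $I$ is disjoint from $J$ and has no first element. By overspill, $|E_s|$ is unbounded on $I$. In particular, some decreasing sequence in $I$ has no lower bound in $I$.

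Let $R^+\supseteq R$ be the least tuple of linear subspaces such that the number of members of $E_s$ with adjoint outside $R^+$ is bounded on $I$. A member of $E$ with adjoint in $R$ is exceptional or belongs to $T$, so $R^+\ne R$. We shall construct a sufficient target with $R^+$, contradicting maximality.

*Step 1: a smaller core.* Let $D$ consist of the members of $E$ that are exceptional or have adjoint outside $R^+$. It is a core on $I$. In this proof, plays and the maps $L_{ss'}$ refer to $D$. Call the members of $E\setminus D$ *loose*.

Apply Lemma A.1 to transposes. This gives a set $S\subseteq I$, with a last element $s_\infty$ and no lower bound in $I$, on which the core shape is constant and all $L_{ss'}$ are stable of rank $r$.

Form a chain on the times $s\le s_\infty$ of $I$, in reverse order. Its state $x_s$ has one token for each loose token alive at $s$, with the adjoint as its value. Its head has the core shape as its place. The value of the head consists of the core part of $\alpha_s$ and the matrix $L_{ss_\infty}$. The chain maps precompose the adjoints with the linear part of a segment in which all of $E$ is kept, and precompose the matrix with the linear part for $D$.

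Take $I_0$ and $\kappa$ from Lemma A.2. By part (1) of that lemma and the minimality of $R^+$,
$$R+\operatorname{span}\kappa\supseteq R^+.\tag{3}$$
Choose $s_0<s_1<s_\infty$ in $S$ with $s_1\in I_0$, and put $\sigma=[s_0,s_1]$. Let $\gamma$ be the core part of $\alpha_{s_1}$, and put $\alpha'=\gamma L_\sigma$. We claim that $(s_0,D_{s_0},\alpha',R^+)$ is sufficient.

Let $(c;y)$ be derivable and meet the conditions of this target. Since $\alpha'$ kills $H$, Lemma A.6(4) lets us assume that $B=\operatorname{aff}y$ is saturated for $c$. Let $U$ be the direction of $B$, let $G$ and $\Delta$ be given by Lemma A.5 for the set of rounds, and put
$$W=R^+U+\alpha'\Delta .$$
The *error* of a state $z\in V^{E_{s_1}}$ is $\alpha_{s_1}(z-\operatorname{val}E_{s_1})$. By (2), it suffices to derive a state with error in $RU$.

*Step 2: all errors lie in $W$.* Let $\pi$ be a round, and let $c'$ be a state that $\pi$ with default inputs takes into $c+\Delta$ modulo $H$. Run $\pi$ and then $\sigma$ from $c'$, with any inputs in $B$. Give the loose tokens alive at $s_1$ any values in $B$. We show that the resulting error lies in $W$.

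By Lemma A.5, the core state before the final $\sigma$ lies in $c+\Delta$ modulo $H$. Its difference from the real core state contributes an element of $W$. The loose tokens at $s_1$ have adjoints in $R^+$ and real values in $A\subseteq B$, so they contribute an element of $R^+U$.

It remains to consider changing an input $\theta$ of the final $\sigma$ by some $u\in U$. Let $\eta$ be the resulting change of the final core state, and let $\eta_{\theta'}$ be the change of the output $\theta'$. The definition of adjoints gives
$$\beta_\theta(u)=\gamma(\eta)+\sum_{\theta'\text{ loose}}\beta_{\theta'}(\eta_{\theta'}).$$
The adjoints $\beta_\theta$ and $\beta_{\theta'}$ lie in $R^+$, and $\eta_{\theta'}\in U$ by Lemma A.6(1). Thus $\gamma(\eta)\in R^+U$, as required.

*Step 3: walks as schedules.* A hop from $s$ to $s''$ through $s'$ has the following forward reading. Start with a state of the shape of $E_{s''}$, and put its tokens in the kept positions of $E_{s'}$. Fill the dropped positions with inputs. Then execute $[s',s]$, keeping all of $E$.

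The hop transforms adjoints by precomposition with the linear part of this schedule. Its dropped values are the adjoints of the inputs that fill those positions. A walk is read forwards by reversing the order of its hops.

Consider a walk from $s_1$ to $s_1$ whose first hop goes back at least to $s_0$. On $D$ it is a play of the form $\mu\sigma$, meaning $\mu$ followed by $\sigma$. Starting from $x_{s_1}$, the walk produces the head matrix $Q=L_{s_1s_\infty}L_\sigma L_\mu$. If $QL_\sigma$ has rank $r$, then $\pi=\sigma\mu$ is a round.

For such a walk, choose $c'$ as in Step 2. Run $\sigma$ from $c'$ with default inputs, add default loose tokens, and run the walk forwards with inputs in $B$. The tuple $B$ is saturated for $c'$ by Lemma A.6(2). By induction along the execution, all loose tokens therefore have values in $B$. By Step 2, the final error lies in $W$.

*Step 4: cancelling the error.* For a chain state $v$ of the shape of $x_{s_1}$, let $(\gamma_v,Q_v)$ be its head. Let $\mathcal O$ consist of the pairs $(v,\kappa')$ with
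$$\operatorname{rank}(Q_vL_\sigma)\ge r\quad\text{and}\quad\dim\big(RU+\kappa'U+\gamma_vL_\sigma\Delta\big)\ge\dim W .$$
This set is open, and it contains $(x_{s_1},\kappa)$ by (3). Take $\omega,\lambda,v,\kappa'$ from Lemma A.2, with the first hop of $\omega$ going back at least to $s_0$.

Apply Step 3 to $\omega$ with default inputs, starting from $c'+n$ for $n\in\Delta$. The error has the form $\varepsilon+\gamma_vL_\sigma n$. Hence $\varepsilon\in W$ and $\gamma_vL_\sigma\Delta\subseteq W$.

Since $(\lambda(v),\kappa')\in\mathcal O$, Step 3 also applies to the walk $\omega$ followed by $\lambda$. Varying the inputs that correspond to $\kappa'$ shows that $\kappa'U\subseteq W$. The dimension condition now gives
$$RU+\kappa'U+\gamma_vL_\sigma\Delta=W .$$
So we can choose $n\in\Delta$, and a list $u$ of vectors in $U$, such that $\varepsilon+\gamma_vL_\sigma n+\kappa'(u)\in RU$.

We realize this choice as follows. By Lemma A.5 for rounds, derive a core state congruent to $c'+n$. Run $\sigma$ with default inputs and add default loose tokens, obtaining a state $z$.

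Let $\xi$ be the change in the result of the forward schedule $\lambda$ caused by changing by $u$ the inputs that correspond to $\kappa'$. By Lemma A.5 for $\Lambda=\{\lambda\}$, we can derive a state congruent to $z+\xi$ modulo the eventual kernel of that schedule.

The adjoints in $v$ send $\xi$ to $\kappa'(u)$. They vanish on that eventual kernel, because $v$ lies in the eventual image of the walk $\lambda$. Running $\omega$ forwards with default inputs therefore ends with the error $\varepsilon+\gamma_vL_\sigma n+\kappa'(u)\in RU$. This proves the claim and the lemma. ∎

### A.5 Creating the Supply

We finish the proof of Proposition A.3.

If $J=\emptyset$, then $E$ is a core on $[0,t']$ and $A=A(0)\subseteq\operatorname{aff}Y$. Choose a finite initial supply that spans $\operatorname{aff}Y$ and includes the tokens of $E_0$ that belong to $Y$. The real state on $E_0$ is derivable with this supply, and (2) gives the goal.

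Now let $J\ne\emptyset$. On a final segment of $J$, the set $E$ is a core and $A(s)$ has a constant value $A^-\subsetneq A$. From now on, plays refer to $E$. By Lemma 3.6, the number of tokens outside $A^-$ is unbounded on $J$, although it is bounded on $[0,s]$ for each $s\in J$. So $J$ has a cofinal sequence.

By Lemma A.1, there is a cofinal set $S=\{s_0<s_1<\cdots\}$ in that final segment on which the core shape is constant and all $L_{ss'}$ are stable of rank $r$. Put $\sigma=[s_0,s_1]$. Then $[s_0,s]$ is a round for every $s\in S\setminus\{s_0\}$.

Let $c_0$ be the real core state at $s_0$. Since $\alpha_{s_0}$ kills $H$, statement (2) reduces the goal to deriving some $(c;y')$ with
$$c\equiv c_0\pmod H\quad\text{and}\quad\operatorname{aff}y'\supseteq A.\tag{4}$$

*Step 1: a modified run.* Now call a token *loose* if it lies outside both $E$ and $A^-$. Finitely many core and loose tokens are alive at $s_0$. By the induction hypothesis, their real values are derivable with a supply $y$ such that $\operatorname{aff}y\supseteq A^-$.

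From there, follow the firings of the run, keeping core and loose tokens and replacing all others by defaults. Call the resulting values *modified*. Each segment of this run within $J$ is a small map. We have the following comparison.

> $(\ast)$ If $B\supseteq\operatorname{aff}y$ is saturated for some core state, then the real and modified values of every token outside $E$ differ by a vector in the direction of $B$.

For replaced tokens, this holds because $A^-\subseteq B$. For loose tokens, it follows from Lemma A.6(1) by induction along the rounds $[s_0,s]$.

Form a chain on the times $s\ge s_0$ of $J$. The state $x_s$ consists of the modified loose tokens and a head. The head has the core shape as its place, and its value consists of the modified core state and the matrix $L_{s_0s}$. The chain maps execute the modified run and multiply the matrix by $L_{ss'}$.

Take $I_0$ and $\kappa$ from Lemma A.2. Choose $s_*\in S\cap I_0$ with $s_*\ge s_1$, and let $c_*$ be the modified core state at $s_*$.

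The tuple $\operatorname{aff}(y+\kappa)$ is full. Indeed, a place that occurs in neither $y$ nor $\kappa$ holds boundedly many tokens over $J$, so its component of $A$ is empty by Lemma 3.6.

*Step 2: the list $\kappa$ generates enough.* Put
$$\hat A=\langle c_0,\operatorname{aff}(A\cup y)\rangle\quad\text{and}\quad B=\langle c_*,\operatorname{aff}(y+\kappa)\rangle .$$
By Lemma A.2(1) and $(\ast)$, the tuple $B$ absorbs $J$. Hence $B\supseteq A$.

By $(\ast)$ again, $B$ contains the modified values of all tokens outside $E$. So the round $[s_0,s_*]$ leads from $c_0$ to $c_*$ with inputs in $B$. By Lemma A.6(2), $B$ is saturated for $c_0$. Therefore $B\supseteq\hat A$.

*Step 3: one acceleration.* For a chain state $v$ of the shape of $x_{s_*}$, let $(c_v,Q_v)$ be its head. Let $\mathcal O$ consist of the pairs $(v,\kappa')$ with
$$\operatorname{rank}(L_\sigma Q_v)\ge r\quad\text{and}\quad\dim\langle c_v,\operatorname{aff}(y+\kappa')\rangle\ge\dim\hat A .$$
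This set is open by Lemma A.6(3), and it contains $(x_{s_*},\kappa)$ by Step 2. Take $\omega,\lambda,v,\kappa'$ from Lemma A.2.

If we ignore the head matrix, walks are small maps. By Lemma A.4, the core and loose tokens of $v$ are derivable with the supply $y+\kappa'$. Dropping the loose tokens, we derive $(c_v;\,y+\kappa')$.

By the rank conditions, both $[s_0,s_*]\,\omega$ and $[s_0,s_*]\,\omega\lambda$ are rounds from $c_0$. Up to $s_*$, their inputs and loose tokens lie in $\hat A$ by $(\ast)$. Each later input is a default or an earlier loose token. As $\hat A$ is saturated for $c_0$, induction shows that all later inputs and outputs lie in $\hat A$ too.

In particular, $\kappa'$ lies in $\hat A$, and $\hat A$ is saturated for $c_v$ by Lemma A.6(2). The dimension condition now forces
$$\langle c_v,\operatorname{aff}(y+\kappa')\rangle=\hat A .$$

By Lemma A.6(4), we derive a core state congruent to $c_v$ with a supply $y'$ such that $\operatorname{aff}y'=\hat A\supseteq A$. The round $[s_0,s_*]\,\omega$ takes $c_0$ to $c_v$ with inputs in $\operatorname{aff}y'$. By Lemma A.5, it can be undone modulo $H$. This gives (4), and completes the proofs of Proposition A.3 and Theorem 4.2. ∎
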